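# Bell-shaped functions by counting poles: a short proof of Kwaśnicki's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśnicki proved that a function is weakly bell-shaped if the logarithm of its Fourier transform has a Stieltjes-type representation whose density crosses each integer level at most once. We give a short, self-contained proof of the whole theorem, including the non-integrable case and the existence statement. Rounding the density to integer values makes the Fourier transform rational. In the rational case it is enough to count the sign changes of one derivative, and Rolle's theorem does this.

## 1. Introduction

### The theorem

A real function *alternates* at points $x_0<\dots<x_\ell$ if its values there are non-zero and alternate in sign. The number of sign changes $S_J(v)$ of $v$ on an interval $J$ is the supremum of such $\ell$, with $S_J(0)=0$. Write $S=S_{\mathbb R}$.

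A smooth function $u$ is *bell-shaped* if, for every $n\ge0$, the derivative $u^{(n)}$ tends to $0$ at $\pm\infty$ and $S(u^{(n)})=n$. A function or measure $f$ is *weakly bell-shaped* if $f*G_t$ is bell-shaped for every $t>0$, where $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$.

Call a locally finite real measure $f$ *tame* if, outside a bounded interval, it has a density that tends monotonically to $0$ at $\pm\infty$. We identify locally integrable functions with measures. For tame $f$ and $\xi\ne0$, the Fourier transform $\hat f(\xi)=\int e^{-i\xi x}f(dx)$ exists as an improper integral.

Let $a\ge0$ and $b,c\in\mathbb R$. Let $\varphi:\mathbb R\to\mathbb R$ be a Borel function satisfying:

**(A)** $\varphi\le0$ on $(-\infty,0)$, $\varphi\ge0$ on $(0,\infty)$, and $\varphi-k$ changes sign at most once for each $k\in\mathbb Z$.

**(B)** $\int_{|s|\ge1}|\varphi(s)|\,|s|^{-3}\,ds<\infty$.

For $\xi\ne0$ put

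$$
K(\xi,s)=\frac1{i\xi+s}-\Big(\frac1s-\frac{i\xi}{s^2}\Big)\mathbf 1_{\{|s|\ge1\}},\qquad
F(\xi)=\exp\Big(-a\xi^2-ib\xi+c+\int_{\mathbb R}K(\xi,s)\varphi(s)\,ds\Big).
\tag{1}
$$

The last condition is:

**(C)** $\operatorname{Re}F$ is integrable on $(-1,1)$, and $\xi\operatorname{Im}F(\xi)\to0$ as $\xi\to0$.

**Theorem** (Kwaśnicki [3, Theorem 1.1]). *Assume (A) and (B).*

1. *If $f$ is tame and $\hat f=F$, then $f$ is weakly bell-shaped. If $f$ is also smooth, then it is bell-shaped.*
2. *If (C) holds, then such an $f$ exists. It is a non-negative measure consisting of a unimodal density and at most one atom. An atom can occur only at $b_0=b-\int_{|s|\ge1}\varphi(s)s^{-2}\,ds$, and this integral then converges.*

This statement corrects two slips in the arXiv version of [3, Theorem 1.1].

- The second half of (C) is printed there as $\operatorname{Im}F(\xi)\to0$. We use the weaker assumption, as in [3, Lemma 5.4] and [6].
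- The atom is said there to be at $b$. With the normalisation (1) it is at $b_0$. For example, $a=b=c=0$ and $\varphi=\mathbf 1_{(1,2)}$ give $F(\xi)=\frac12e^{i\xi/2}\big(1+\frac1{1+i\xi}\big)$, with an atom at $-\frac12$.

### Previous work

Schoenberg's variation-diminishing theorem [10] implies that Pólya frequency functions are weakly bell-shaped. Gawronski [1] claimed that all stable densities are bell-shaped, but his proof is valid only for special indices. Simon [11] settled the one-sided stable case using a factorisation due to Yamazato. Jedidi and Simon [2] treated hitting times of diffusions. Kwaśnicki's theorem covers all these cases and all stable laws. Kwaśnicki and Simon [6] later proved that it describes every non-negative weakly bell-shaped function.

The only earlier proof I know is the one in [3]. It writes $f$ as the convolution of a Pólya frequency function and an "AM-CM" function, that is, one which is absolutely monotone on $(-\infty,0)$ and completely monotone on $(0,\infty)$. It has four components:

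- AM-CM functions are weakly bell-shaped. This uses Bernstein's theorem, two inductions on Gaussian convolutions and their polynomial terms, and an approximation [3, §3].
- Pólya frequency functions diminish variation [3, §4].
- Fourier transforms of AM-CM functions have an exponential representation. This uses the Herglotz and Poisson representations of Nevanlinna–Pick functions [3, Proposition 5.1].
- $F$ splits into two such factors [3, Lemma 5.4].

Later work on sequences [7, 8] and on Poisson kernels [4, 5] rests on the same factorisation or its discrete analogue.

### What is new

The contribution is the proof, which needs none of these four results. It rests on two observations.

**One derivative suffices.** Suppose that $\varphi$ is an integer-valued step function running from $-p$ to $p$, and that $a=0$. Up to a shift, $f$ is then an exponential polynomial on each half-line. Its first discontinuous derivative has order $2p-1$. That derivative has at most $p-1$ sign changes on each half-line and at most one at the origin, for a total of at most $2p-1$. Rolle's theorem then controls all lower derivatives. Singular derivatives are never examined.

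**Rounding gives the general case.** Rounding $\varphi$ up and down to integers preserves (A). The Gaussian factor is replaced by $(1+\xi^2/N^2)^{-p}$ with $p\approx aN^2$. This single choice sends $p$ to infinity and also gives dominated convergence of the derivatives.

The tools are Rolle's theorem, residues of rational functions, Fourier inversion and dominated convergence. Part 2 also uses Helly's selection theorem. Part 1, which is all that is needed for stable densities, does not use (C).

Several ingredients are borrowed. Applying Rolle's theorem to $e^{\sigma x}v(x)$ is the classical way to prove Descartes' rule for exponential sums [9]. Simon [11] remarks that his one-sided argument is easier for finite exponential sums. Descent from a higher derivative by Rolle's theorem appears in [2, 11]. The subtraction of unit steps in Lemma 2 is a finite, algebraic version of the splitting of $\varphi$ in [3, 11].

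## 2. Rolle's theorem

We use three elementary facts.

**(R1)** If $v\in C^1(J)$ and $\sigma\ne0$, then $S_J(v)\le S_J(v+v'/\sigma)+1$.

**(R2)** Let $v$ be continuous on $\mathbb R$ and $C^1$ off the origin, and let $v$ tend to $0$ at $\pm\infty$. If $v$ alternates at $\ell\ge1$ points, then $v'$ alternates at $\ell+1$ points, starting with the same sign. In particular, $S(v')\ge S(v)+1$ unless $v\equiv0$.

**(R3)** If $v_N\to v$ pointwise and $S(v_N)\le n$ for all large $N$, then $S(v)\le n$.

For (R1), apply the mean value theorem to $e^{\sigma x}v(x)$ between consecutive points of alternation. For (R2), apply it to $v$ between these points and on the two outer half-lines. (R3) follows from the definition of $S$.

**Lemma 1.** *Let $u\not\equiv0$ be smooth, with $\liminf|u|=0$ at both $+\infty$ and $-\infty$. If $S(u^{(n)})\le n$ for all large $n$, then $u$ is bell-shaped.*

*Proof.* If $u^{(n+1)}$ does not change sign near $+\infty$, then $u^{(n)}$ is monotone there, so it too eventually stops changing sign. Descending from large $n$, we see that every $u^{(n)}$ has a limit in $[-\infty,\infty]$ at $+\infty$. For $n=0$ the limit is $0$ by assumption. For $n\ge1$ it is $0$ by induction, since otherwise $u^{(n-1)}$ would be unbounded. The same holds at $-\infty$.

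By (R2), $S(u^{(n)})-n$ is non-decreasing in $n$. It is non-negative for $n=0$ and non-positive for large $n$, so it is always zero. ∎

## 3. The rational case

Let $\psi$ be an integer-valued step function with finitely many jumps, none of them at $0$. We ignore its values at the jumps. Define the rational function

$$
R_\psi(z)=\prod_{\tau}(1+z/\tau)^{\psi(\tau-)-\psi(\tau+)},
$$

where $\tau$ runs over the jumps. An upward jump at $\tau$ gives a pole at $-\tau$, and a downward jump gives a zero. Clearly $R_{\psi_1+\psi_2}=R_{\psi_1}R_{\psi_2}$.

**Lemma 2.** *Let $p\ge1$ be an integer. Suppose that $\psi$ satisfies (A), $|\psi|\le p$, $\psi=0$ near $0$, and $\psi=\pm p$ near $\pm\infty$. Then $R_\psi(i\xi)$ is the Fourier transform of a probability density $g\in C^{2p-2}(\mathbb R)$. For $0\le n\le2p-2$, the derivative $g^{(n)}$ tends to $0$ at $\pm\infty$ and $S(g^{(n)})\le n$.*

*Proof.* The jumps of $\psi$ sum to $2p$, so $R_\psi(z)=O(|z|^{-2p})$ at infinity. Hence

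$$
g(x)=\frac1{2\pi}\int_{\mathbb R}e^{i\xi x}R_\psi(i\xi)\,d\xi
$$

is a real function of class $C^{2p-2}$. Close the contour in $z=i\xi$ to the left for $x>0$, and to the right for $x<0$. This shows that $g$ is an exponentially decaying exponential polynomial on each half-line. By Fourier inversion, $\hat g(\xi)=R_\psi(i\xi)$, and in particular $\int g=1$.

Let $h=g^{(2p-1)}$ off the origin, and put $h(0)=0$. Then

$$
h(x)=\sum_{\tau>0}\operatorname*{Res}_{z=-\tau}\ e^{zx}z^{2p-1}R_\psi(z)\qquad(x>0).
\tag{2}
$$

We claim that $S_{(0,\infty)}(h)\le p-1$.

For $1\le k\le p-1$, condition (A) gives $\sigma_k\in(0,\infty)$ such that $\psi\le k$ to the left of $\sigma_k$ and $\psi\ge k$ to the right. Since $0\le\psi\le p$ on $(0,\infty)$, the function

$$
\chi=\psi-\sum_{k=1}^{p-1}\mathbf 1_{(\sigma_k,\infty)}
$$

takes only the values $0$ and $1$ there. Apply the operator $\prod_{k=1}^{p-1}(1+\sigma_k^{-1}\frac d{dx})$ to (2). This multiplies $R_\psi(z)$ by $\prod_k(1+z/\sigma_k)$, which turns it into $R_\chi(z)$.

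On $(0,\infty)$ the jumps of $\chi$ are alternately $+1$ and $-1$. So the negative poles of $z^{2p-1}R_\chi(z)$ are simple, and between two consecutive ones there is exactly one zero, which is simple. The residues at these poles therefore all have the same sign.

Thus the operator turns $h$ into a sum of exponentials whose coefficients have one sign. Such a sum has no sign change, and $p-1$ applications of (R1) prove the claim.

Replacing $\psi(s)$ by $-\psi(-s)$ replaces $g(x)$ by $g(-x)$, so also $S_{(-\infty,0)}(h)\le p-1$. Therefore

$$
S(h)\le(p-1)+1+(p-1)=2p-1.
$$

By (R2), $S(g^{(n)})\le S(h)-(2p-1-n)\le n$ for $0\le n\le2p-2$. Finally, $S(g)=0$ and $\int g=1$ give $g\ge0$. ∎

## 4. Rounding

By the sign requirement in (A), any sign change of $\varphi-k$ goes from $-$ to $+$. So there are points $s_k\in[-\infty,\infty]$, with $s_0=0$, such that

$$
\varphi\le k\ \text{ on }(-\infty,s_k),\qquad \varphi\ge k\ \text{ on }(s_k,\infty).
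$$

The sequence $(s_k)$ is non-decreasing. It tends to $\pm\infty$ as $k\to\pm\infty$, because $\varphi$ is finite. In particular $\varphi$ is locally bounded. Since $K(\xi,s)=O(|s|^{-3})$, the integral in (1) converges absolutely. The function $F$ is continuous and zero-free on $\mathbb R\setminus\{0\}$, and $F(-\xi)=\overline{F(\xi)}$.

Fix an integer $M\ge1$ with $s_{-M}\le-1$ and $s_M\ge1$. Taking real parts in (1) gives

$$
\log|F(\xi)|=c-a\xi^2+\int_{|s|<1}\frac{s\varphi(s)}{\xi^2+s^2}\,ds-\int_{|s|\ge1}\frac{\xi^2}{\xi^2+s^2}\,\frac{\varphi(s)}s\,ds.
\tag{3}
$$

Since $s\varphi(s)\ge0$ everywhere and $|\varphi|\le M$ on $(-1,1)$, it follows that

$$
|F(\xi)|\le e^c(1+\xi^{-2})^M.
\tag{4}
$$

**Proposition 3.** *Assume (A), (B) and $a>0$. Let $u$ be a smooth real function with $\liminf|u|=0$ at both $\pm\infty$. Suppose that for all large $n$,*

$$
u^{(n)}(x)=\frac1{2\pi}\int_{\mathbb R}e^{i\xi x}(i\xi)^nF(\xi)\,d\xi .
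$$

*Then $u$ is bell-shaped and non-negative.*

*Proof.* **Construction.** Let $N$ be large, and put $p=\lceil aN^2\rceil$ and $D_N=\{s:1/N<|s|<N\}$. Then $s_p\ge N$. Indeed, otherwise $\int_N^\infty\varphi(s)s^{-3}ds\ge p/(2N^2)\ge a/2$, which (B) excludes for large $N$. Likewise $s_{-p}\le-N$.

Cut $D_N$ into finitely many intervals $I$ of length at most $1/N$, with every $s_k\in D_N$ among the cut points. Each $I$ lies in some $(s_k,s_{k+1})$, where $k\le\varphi\le k+1$. Let $\psi_N$ equal $k$ on a left part of $I$ and $k+1$ on the rest, with the dividing point chosen so that

$$
\int_I\psi_N=\int_I\varphi .
$$

Put $\psi_N(s)=0$ for $|s|<1/N$, and $\psi_N(s)=p\operatorname{sign}s$ for $|s|>N$.

The function $\psi_N$ satisfies the hypotheses of Lemma 2. For $1\le k\le p$ it crosses level $k$ at the point of $[1/N,N]$ nearest to $s_k$, and the negative levels are symmetric. Also $|\psi_N|\le M$ on $(-1,1)$. Define

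$$
F_N(\xi)=\exp\Big(-ib\xi+c+\int_{D_N}K(\xi,s)\psi_N(s)\,ds\Big)\,\Big(1+\frac{\xi^2}{N^2}\Big)^{-p}.
\tag{5}
$$

For an interval $(\alpha,\alpha')\subset D_N$ we have

$$
\exp\int_\alpha^{\alpha'}\frac{ds}{i\xi+s}=\frac{i\xi+\alpha'}{i\xi+\alpha}=\frac{\alpha'}{\alpha}\,R_{\mathbf 1_{(\alpha,\alpha')}}(i\xi).
$$

The other terms of $K$ are affine in $i\xi$ with real coefficients. The last factor in (5) is the rational function attached to $p\operatorname{sign}(s)\mathbf 1_{\{|s|>N\}}$, evaluated at $i\xi$. Hence

$$
F_N(\xi)=\gamma_Ne^{-i\beta_N\xi}R_{\psi_N}(i\xi)\qquad\text{with }\gamma_N>0,\ \beta_N\in\mathbb R .
$$

So $F_N=\hat g_N$, where $g_N$ is a positive multiple of a translate of the density in Lemma 2. In particular, $S(g_N^{(n)})\le n$ for $n\le2p-2$.

**Convergence.** Fix $\xi\ne0$. The function $K(\xi,\cdot)$ is bounded and piecewise rational, so it has finite total variation $V$. On each $I$, the difference $\psi_N-\varphi$ has integral zero and modulus at most $1$. Subtracting from $K$ its value at one point of each $I$, we get

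$$
\Big|\int_{D_N}K(\xi,s)\big(\psi_N(s)-\varphi(s)\big)\,ds\Big|\le\frac VN .
$$

Also $(1+\xi^2/N^2)^{-p}\to e^{-a\xi^2}$. Hence $F_N(\xi)\to F(\xi)$.

Now fix a large $n\ge2M$. The bound (4) applies to the exponential factor in (5), with $\psi_N\mathbf 1_{D_N}$ in place of $\varphi$. Once $p\ge n$, Bernoulli's inequality gives $(1+\xi^2/N^2)^{p/n}\ge1+a\xi^2/n$. Therefore

$$
|\xi^nF_N(\xi)|\le e^c|\xi|^n(1+\xi^{-2})^M(1+a\xi^2/n)^{-n}.
$$

The right side is integrable and does not depend on $N$. By dominated convergence, $g_N^{(n)}\to u^{(n)}$ pointwise, and (R3) gives $S(u^{(n)})\le n$. Since $F\ne0$, we have $u\not\equiv0$. By Lemma 1, $u$ is bell-shaped.

**Sign.** Suppose that $u$ is negative somewhere. By (R2), $u^{(n)}$ alternates at $n+1$ points starting with $-$, and so does $g_N^{(n)}$ for large $N$. Since $g_N$ is positive somewhere, $g_N^{(n)}$ also alternates at $n+1$ points starting with $+$. Put the smaller of the two starting points in front of the other sequence. This gives $S(g_N^{(n)})\ge n+1$, a contradiction. ∎

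## 5. Proof of part 1

Let $f$ be any tame measure. For large $L$ and any $L'>L$, integration by parts gives

$$
\Big|\int_L^{L'}e^{-i\xi x}f(x)\,dx\Big|\le\frac{2|f(L)|}{|\xi|},
\tag{6}
$$

and similarly near $-\infty$. So the Fourier transforms of the restrictions of $f$ to $[-L,L]$ are bounded by $C(1+1/|\xi|)$, and they converge to $\hat f$ locally uniformly on $\mathbb R\setminus\{0\}$. Applying Fourier inversion to these restrictions convolved with $G_t^{(n)}$, and then dominated convergence, we obtain

$$
(f*G_t)^{(n)}(x)=\frac1{2\pi}\int_{\mathbb R}e^{i\xi x}(i\xi)^ne^{-t\xi^2}\hat f(\xi)\,d\xi\qquad(n\ge1).
\tag{7}
$$

Moreover, $f*G_t$ tends to $0$ at $\pm\infty$, because the density of $f$ does.

If $\hat f=F$, then Proposition 3, with $a+t$ in place of $a$, shows that $f*G_t$ is bell-shaped. Thus $f$ is weakly bell-shaped.

If $f$ is also smooth, then $(f*G_t)^{(n)}(x)\to f^{(n)}(x)$ as $t\to0$. To see this, write $f$ as a smooth compactly supported function plus a bounded function that vanishes near $x$. By (R3), $S(f^{(n)})\le n$ for all $n$. By Lemma 1, $f$ is bell-shaped. ∎

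## 6. Proof of part 2

We construct the functions that should equal $f*G_t$, and then let $t\to0$.

**The smoothed functions.** For $t>0$ put

$$
u_t(x)=\frac1\pi\int_0^\infty\big(\cos(\xi x)\operatorname{Re}F(\xi)-\sin(\xi x)\operatorname{Im}F(\xi)\big)e^{-t\xi^2}\,d\xi .
$$

By (C), (4) and $|\sin(\xi x)|\le|\xi x|$, the integrand is bounded by $1+|x|$ times an integrable function of $\xi$. For $n\ge1$ the function $\xi^nF(\xi)e^{-t\xi^2}$ is integrable, so differentiation under the integral gives

$$
u_t^{(n)}(x)=\frac1{2\pi}\int_{\mathbb R}e^{i\xi x}(i\xi)^ne^{-t\xi^2}F(\xi)\,d\xi .
\tag{8}
$$

Fubini's theorem gives $u_t*G_r=u_{t+r}$ and, for $\lambda>0$,

$$
\lambda\int_0^\infty e^{-\lambda x}u_t(\pm x)\,dx
=\frac1\pi\int_0^\infty\Big(\frac{\lambda^2}{\lambda^2+\xi^2}\operatorname{Re}F(\xi)\mp\frac{\lambda}{\lambda^2+\xi^2}\,\xi\operatorname{Im}F(\xi)\Big)e^{-t\xi^2}d\xi .
$$

As $\lambda\to0$, both terms on the right tend to $0$ by (C) and dominated convergence. For the second term, first substitute $\xi=\lambda\eta$. Hence $u_t$ cannot stay above a positive constant, or below a negative one, near $+\infty$ or near $-\infty$. By continuity, $\liminf|u_t|=0$ at both ends. Proposition 3, with $a+t$ in place of $a$, shows that $u_t$ is bell-shaped and non-negative.

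**The limit.** For each $r>0$, the integrals $\int u_tG_r=u_{t+r}(0)$ stay bounded as $t\to0$. By Helly's theorem, along some sequence $t\to0$ the measures $u_t(y)\,dy$ converge vaguely to a measure $f\ge0$. Since $G_r(x-y)/G_{2r}(y)\to0$ as $|y|\to\infty$, the bound on $\int u_tG_{2r}$ lets us pass to the limit in $u_t*G_r=u_{t+r}$. Thus

$$
f*G_r=u_r\qquad(r>0).
$$

In particular $f\ne0$, and $f([x,x+1])\le u_1(x)/G_1(1)\to0$ as $x\to\pm\infty$.

Each $u_t$ increases up to some point and decreases after it. Along a subsequence these points converge to some $x_0\in[-\infty,\infty]$. Convexity and concavity of primitives pass to the limit. So $f$ has a non-decreasing density to the left of $x_0$ and a non-increasing density to the right.

Since $f([x,x+1])\to0$, this density tends to $0$ at $\pm\infty$. Since $f\neq0$, the point $x_0$ is finite. Therefore $f$ is tame, and its only possible atom is at $x_0$. Comparing (7) and (8) for $n=t=1$ gives $\hat f=F$ almost everywhere, and hence on all of $\mathbb R\setminus\{0\}$ by continuity.

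**The atom.** Suppose that $f(\{x_0\})=m>0$. By (6) and the Riemann–Lebesgue lemma, $e^{i\xi x_0}F(\xi)\to m$ as $\xi\to\infty$. By (3) and monotone convergence, this forces $a=0$ and $\int_{|s|\ge1}\varphi(s)s^{-1}ds<\infty$. Then (1) becomes

$$
F(\xi)=\exp\Big(-ib_0\xi+c_0+\int_{\mathbb R}\frac{\varphi(s)}{i\xi+s}\,ds\Big)
$$

with $c_0\in\mathbb R$. The last integral tends to $0$ as $\xi\to\infty$, by dominated convergence. So $e^{i\xi(x_0-b_0)}$ has a limit as $\xi\to\infty$, which means that $x_0=b_0$. ∎
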